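\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{exmpl}[theorem]{Example}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\let\eps=\varepsilon
\let\theta=\vartheta
\let\rho=\varrho

\begin{document}

\title[Powers of tight Hamiltonian cycles]{Minimum degree conditions for powers of tight Hamiltonian cycles in hypergraphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed $m\ge 2$, the minimum vertex degree threshold for the $m$-th power of a tight Hamiltonian cycle in $k$-uniform hypergraphs is shown to be $1-\Theta(k^{1/2-m})$. The threshold for the corresponding clique factor is $1-\Theta(k^{1-m})$. So the P\'osa--Seymour threshold and the Hajnal--Szemer\'edi threshold, which agree for graphs, differ for all large $k$. Both results extend to minimum $d$-degrees for $d\le k-m\log_2k$.
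\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dirac~\cite{Dirac}, minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\ge3$ vertices. P\'osa (for $m=2$) and Seymour conjectured that minimum degree $mn/(m+1)$ forces the $m$-th power of such a cycle. Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} proved this for large $n$. The same degree appears in the theorem of Hajnal and Szemer\'edi~\cite{HS} on $K_{m+1}$-factors. In graphs, therefore, arranging the cliques along a cycle costs nothing extra. We study these two problems for hypergraphs.

Let $H=(V,E)$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on $n$ vertices. For $1\le d<k$ its \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a given set of $d$ vertices. The cases $d=1$ and $d=k-1$ are the minimum \emph{vertex degree} and \emph{codegree}. A \emph{tight path} (\emph{tight cycle}) is a linear (cyclic) sequence of distinct vertices in which any $k$ consecutive ones form an edge. The \emph{$m$-th power of a tight Hamiltonian cycle} is a cyclic ordering of $V$ in which any $k+m-1$ consecutive vertices span a clique. For $m=1$ this is a tight Hamiltonian cycle, and for $m=2$ it is called the \emph{square}.

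Let $h_d(k,m)$ be the infimum of all $\delta$ such that, for large $n$, the condition $\delta_d(H)\ge\delta\binom{n-d}{k-d}$ forces this $m$-th power. Define $f_d(k,m)$ in the same way for a partition of $V$ into cliques of order $k+m-1$, where $n$ is assumed to be divisible by this number. Clearly $f_d(k,m)\le h_d(k,m)$.

Most earlier work concerns $m=1$ and goes back to Katona and Kierstead~\cite{KK}. R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS06,RRS08} proved $h_{k-1}(k,1)=1/2$. Reiher, R\"odl, Ruci\'nski, Schacht, and Szemer\'edi~\cite{RRRSS} obtained the first sharp vertex degree condition, $h_1(3,1)=5/9$. The values $h_{k-2}(k,1)=5/9$ and $h_{k-3}(k,1)=5/8$ followed in~\cite{LS,PRRS} and~\cite{LSV}. In general, Han and Zhao~\cite{HZ} and Lang and Sanhueza-Matamala~\cite{LS} showed, respectively, that
\begin{equation}\label{eq:known}
 1-O\big((k-d)^{-1/2}\big)\le h_d(k,1)\le 2^{-1/(k-d)}\,.
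\end{equation}
Recently Lin, Wang, Zhang, and Zhou~\cite{LWZZ} determined $h_d(k,1)$ when $k-d$ is odd and $d$ is at least a constant multiple of $\sqrt{k-d}$.

For $m\ge2$, sufficient codegree conditions were found by Bedenknecht and Reiher~\cite{BR} and by Bandyopadhyay, Lo, and Mycroft~\cite{BLM} for squares in $3$-graphs, and by Pavez-Sign\'e, Sanhueza-Matamala, and Stein~\cite{PSS} in general. For vertex degrees, applying~\eqref{eq:known} to the hypergraph of cliques gives $1-h_1(k,m)=\Omega(k^{-m})$. Pikhurko's clique-free hypergraphs~\cite{Pik} lead to $1-h_1(k,m)=O(k^{1-m})$. Our main result shows that the correct order is the geometric mean of these bounds.

\begin{theorem}\label{thm:main}
For every $m\ge2$ there are $c_m,C_m>0$ such that for all $k\ge2$ and $1\le d\le k-m\log_2k$ we have
\[
 1-\frac{C_m}{k^{m-1}\sqrt{k-d}}\le h_d(k,m)\le 1-\frac{c_m}{k^{m-1}\sqrt{k-d}}
\]
and
\[
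 1-\frac{C_m}{k^{m-1}}\le f_d(k,m)\le 1-\frac{c_m}{k^{m-1}}\,.
\]
Both upper bounds hold for all $1\le d<k$.
\end{theorem}

In particular, the vertex degree threshold in P\'osa's problem is $1-\Theta(k^{-3/2})$, and for fixed $m\ge2$ and large $k$ the thresholds interlace strictly:
\[
 f_1(k,m)<h_1(k,m)<f_1(k,m+1)\,.
\]

The theorem falls short of a complete solution. It gives the order of magnitude of $1-h_d(k,m)$ but not the constant, and its lower bounds do not cover the codegree. The smallest case also remains open. There the obstruction behind Theorem~\ref{thm:main} takes the following simple form.

\begin{exmpl}\label{ex}
Split $V$ into three sets $X$, $Y_1$, $Y_2$ of size $n/3$. Let $H$ contain all triples except those with one vertex in $X$ and two in the same set $Y_i$. Then $\delta_1(H)=(7/9-o(1))\binom n2$, and no clique of order four has exactly one vertex in $X$. Along the square of a tight Hamiltonian cycle, the number of vertices of $X$ among four consecutive ones changes by at most one in each step and has average $4/3$. So it would take the value one. Hence $h_1(3,2)\ge7/9$.
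\end{exmpl}

\subsection*{Organisation}
Section~\ref{sec:outline} states the main propositions and derives Theorem~\ref{thm:main} from them. Sections~\ref{sec:core}--\ref{sec:cover} prove the propositions needed for the upper bounds. Section~\ref{sec:level} contains the construction for the lower bounds.

\section{Powers of cycles and hypergraphs of cliques}\label{sec:outline}

\subsection{Reduction to two propositions}
Put $t=k+m-1$. The $m$-th power of a tight Hamiltonian cycle in $H$ is the same as a tight Hamiltonian cycle in the $t$-graph formed by the $t$-cliques of $H$. We find such a cycle with the following proposition, which places no restriction on $d$.

\begin{prop}[Hamiltonicity]\label{prop:ham}
Let $c=10^{-4}$, $t\ge3$, and $1\le d<t$. For sufficiently large $n$, every $n$-vertex $t$-graph $G$ with
\begin{equation}\label{eq:deg}
 \delta_d(G)\ge\Big(1-\frac{c}{\sqrt{t-d}}\Big)\binom{n-d}{t-d}
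\end{equation}
has a tight Hamiltonian cycle.
\end{prop}

For the lower bound we start from the construction of Han and Zhao~\cite{HZ}, which removes the edges having a prescribed number of vertices in one half of $V$. We need to remove such a level from the hypergraph of cliques only. This can be done by deleting few edges of $H$, spread evenly over the $d$-sets.

\begin{prop}[Removing a level]\label{prop:level}
For every $m\ge2$ there is $K>0$ with the following property. Let $k>m$, $1\le d<k$, $t=k+m-1$, and $\lfloor t/2\rfloor\le j\le t$. Let an $n$-set $V$ be split into sets $X$ and $Y$ whose sizes differ by at most one, where $n$ is large. Then there is a family $F$ of $k$-subsets of $V$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item every $t$-set with exactly $j$ vertices in $X$ contains a member of $F$, and
\item every $d$-set $D$ lies in at most $(p_j(D)+o(1))\binom{n-d}{k-d}$ members of $F$, where
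\[
 p_j(D)=\begin{cases}
 2^{d-k}&\text{if }|D\cap Y|=t-j,\\
 Kk^{1-m}\,\PP\big(\mathrm{Bin}(k-d,\tfrac12)=t-j-|D\cap Y|\big)&\text{otherwise.}
 \end{cases}
\]
\end{enumerate}
\end{prop}

We also use a matching theorem whose constant does not depend on the uniformity. It follows from a result of Ferber and Jain~\cite{FJ}, who combined the work of Alon et al.~\cite{AFHRRS} with a version of Feige's inequality~\cite{Feige} and obtained the constant $43/50+o(1)$.

\begin{theorem}\label{thm:FJ}
For $t\ge3$ and sufficiently large $n$ divisible by $t$, every $n$-vertex $t$-graph with minimum vertex degree at least $0.93\binom{n-1}{t-1}$ has a perfect matching. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta_d(H)\ge(1-\eps)\binom{n-d}{k-d}$, and let $G$ be the $t$-graph of $t$-cliques of $H$. By averaging, for every set of at most $d$ vertices, at most an $\eps$-proportion of the $k$-sets containing it are non-edges. Extend a given $d$-set by $t-d$ random vertices and take the union bound over the $k$-subsets of the result. This gives
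\[
 \delta_d(G)\ge\Big(1-\eps\binom tk\Big)\binom{n-d}{t-d}\,.
\]
Proposition~\ref{prop:ham} applies if $\eps\binom tk\le c/\sqrt{t-d}$, and Theorem~\ref{thm:FJ} applies if $\eps\binom tk\le0.07$. Since $\binom tk\le(2k)^{m-1}$ and $t-d\le m(k-d)$, both upper bounds follow.

For the lower bounds we may assume $k>m$, by increasing $C_m$. Note that $2^{d-k}\le k^{-m}$. Let $H$ be the complement of the family provided by Proposition~\ref{prop:level} for $j=\lfloor t/2\rfloor$. No value of $\mathrm{Bin}(k-d,\frac12)$ has probability above $(k-d)^{-1/2}$, so
\[
 \delta_d(H)\ge\Big(1-\frac{K+1}{k^{m-1}\sqrt{k-d}}-o(1)\Big)\binom{n-d}{k-d}\,.
\]
Suppose that $H$ contains the $m$-th power of a tight Hamiltonian cycle. The number of vertices of $X$ among $t$ consecutive ones changes by at most one in each step and never equals $j$. Hence it is always at most $j-1$ or always at least $j+1$. But its average is $t/2+o(1)$, a contradiction.

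Finally, delete from the complete $k$-graph the families of Proposition~\ref{prop:level} for all $j\ge\lfloor t/2\rfloor$, and also those obtained by exchanging $X$ and $Y$. No $t$-clique remains. As $\sum_jp_j(D)\le Kk^{1-m}+2^{d-k}$, every $d$-set loses at most a $(2(K+1)k^{1-m}+o(1))$-proportion of its edges. This proves the lower bound on $f_d(k,m)$.
\end{proof}

\subsection{Outline of the proof of Proposition~\ref{prop:ham}}
We use the absorption method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS06}. As in~\cite{RRRSS}, only a class of \emph{connectable} tuples will be allowed as ends of paths. These tuples come from an isoperimetric inequality in the Hamming graph. The idea of using that graph to find large tight components is due to Lin, Wang, Zhang, and Zhou~\cite{LWZZ}.

We write $\mu$ for the uniform probability measure on $V^q$, whatever the value of $q$. A \emph{line in direction $i$} is a maximal set of tuples that agree outside coordinate $i$. Two distinct tuples are \emph{adjacent} if they lie on a common line. For disjoint sets $X,Y\subseteq V^q$, let $e(X,Y)$ be the number of adjacent pairs in $X\times Y$. For $X\subseteq V^q$ and $a\in V^i$ with $i<q$, put $X_a=\{x\in V^{q-i}\colon(a,x)\in X\}$.

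\begin{setup}\label{setup}
Let $c$, $t$, and $d$ be as in Proposition~\ref{prop:ham}. Let $G$ be a $t$-graph satisfying~\eqref{eq:deg} on a set $V$ of $n$ vertices, where $n$ is sufficiently large in terms of all other constants. Let $A\subseteq V^t$ be the set of all orderings of edges of $G$.
\end{setup}

By averaging, $\mu(A_v)\ge1-2c$ for every $v\in V$, and hence $\mu(A)\ge1-2c$.

\begin{prop}[Robust core]\label{prop:core}
There are $\beta,\gamma>0$, depending only on $t$, such that given Setup~\ref{setup} there is a set $A^*\subseteq A$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:size} $\mu(A^*)\ge0.99$.
\item\label{it:line} Every line meeting $A^*$ contains at least $\beta n$ elements of $A^*$.
\item\label{it:exp} Every $X\subseteq A^*$ with $|X|\le|A^*|/2$ satisfies $e(X,A^*\setminus X)\ge\gamma n|X|$.
\end{enumerate}
\end{prop}

From now on we fix such a set $A^*$ as part of the setup.

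\begin{dfn}
The tuples in $B=\{(x_2,\dots,x_t)\colon(x_1,\dots,x_t)\in A^*\}$ are called \emph{connectable}. The \emph{ends} of a tight path in $G$ are its first $t-1$ and its last $t-1$ vertices, both read in the direction of the path. The path is \emph{connectable} if both ends belong to $B$.
\end{dfn}

Observe that $\mu(B)\ge\mu(A^*)\ge0.99$.

\begin{prop}[Connecting Lemma]\label{prop:con}
There are $\theta>0$ and a positive integer $h\equiv1\pmod t$, depending only on $t$, such that the following holds given Setup~\ref{setup}. For all $a,b\in B$ without a common vertex, at least $\theta n^h$ tight paths start with $a$, end with $b$, and have exactly $h$ other vertices.
\end{prop}

We call these $h$ vertices \emph{internal}.

\begin{prop}[Absorbing path]\label{prop:abs}
For every $\alpha>0$ there is $\eta=\eta(t,\alpha)>0$ such that, given Setup~\ref{setup}, there is a connectable path $P_A$ on at most $\alpha n$ vertices with the following property. If $X\subseteq V\setminus V(P_A)$, $|X|\le\eta n$, and $t$ divides $|X|$, then some tight path with vertex set $V(P_A)\cup X$ has the same ends as $P_A$.
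\end{prop}

\begin{prop}[Path cover]\label{prop:cover}
Let $\zeta>0$ and let $M\ge2$ be an integer. Given Setup~\ref{setup} and $U\subseteq V$ with $|U|\le n/(100t)$, the hypergraph $G-U$ contains
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:res} for every $0\le i<t$, a connectable path on $2t+i$ vertices, and
\item\label{it:cov} a family of disjoint connectable paths, each on $tM-1$ vertices, covering all but at most $(\zeta+1/M)n$ vertices of $G-U$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:ham}]
Obtain $P_A$ and $\eta$ from Proposition~\ref{prop:abs} with $\alpha=\min\{1/(400t),\theta/(2h)\}$. Put $\rho=\min\{\eta/8,1/(800t)\}$ and $\rho'=\rho^h\theta/(4h^2)$.

Let $a,b\in B$ have no common vertex. Each vertex is internal to at most $hn^{h-1}$ of the paths in Proposition~\ref{prop:con}. So at least $\theta n^h/2$ of them have no internal vertex on $P_A$. Among these we greedily find at least $\theta n/(2h^2)$ whose sets of internal vertices are pairwise disjoint.

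Put each vertex outside $P_A$ into a reservoir $\cR$ independently with probability $\rho$. By Chernoff's inequality and the union bound, we can fix $\cR$ such that $|\cR|\le2\rho n$ and, for all such $a$ and $b$, at least $\rho'n$ of the chosen paths have all internal vertices in $\cR$. Thus a new connection through unused vertices of $\cR$ is available as long as fewer than $\rho'n$ of its vertices have been used.

By Proposition~\ref{prop:cover}\,\ref{it:res} there is a connectable path $Q$ on at most $3t$ vertices, avoiding $P_A$ and $\cR$, with
\[
 |V(P_A)|+|V(Q)|+2\equiv n\pmod t\,.
\]
Apply Proposition~\ref{prop:cover}\,\ref{it:cov} with $U=V(P_A)\cup V(Q)\cup\cR$, $\zeta=\eta/4$, and an integer $M>\max\{4/\eta,2h/\rho',2\}$. We obtain at most $n/M$ paths. Join them, $P_A$, and $Q$ into a tight cycle through $\cR$. This is possible because it uses at most $h(n/M+2)<\rho'n$ vertices of the reservoir.

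Since $tM-1+h$ is divisible by $t$, the order of the cycle is congruent to $n$ modulo~$t$. It misses at most $(\zeta+1/M+2\rho)n\le\eta n$ vertices, and $P_A$ absorbs them.
\end{proof}

\section{The robust core}\label{sec:core}

In this section we prove Proposition~\ref{prop:core}. For $X\subseteq V^q$, let $N(X)$ be the set of tuples outside $X$ that are adjacent to a tuple in $X$. Write $J(a)=a(1-a)$. We need a weak form of Harper's isoperimetric theorem for Hamming graphs~\cite{Harper}. The short proof below follows Bobkov's tensorisation argument~\cite{Bobkov}.

\begin{lemma}\label{lem:iso}
Every $X\subseteq V^q$ satisfies $J(\mu(X))\le\sqrt q\,\mu(N(X))$.
\end{lemma}

\begin{proof}
For $f\colon V^q\to[0,1]$, let $M_if(x)$ be the maximum of $f$ on the line through $x$ in direction $i$, minus $f(x)$. We show by induction on $q$ that
\begin{equation}\label{eq:bob}
 J(\EE f)\le\EE\Big(J(f)^2+\sum_{i=1}^q(M_if)^2\Big)^{1/2}.
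\end{equation}
This implies the lemma. Indeed, if $f$ is the indicator function of $X$, then the integrand vanishes outside $N(X)$ and is at most $\sqrt q$ on $N(X)$.

Let $q=1$ and $b=\max f$. For $0\le a\le b$ and $u=b-a$ we have $2J(a)+u^2\le2a(1-a)+(1-a)^2\le1$. Therefore $J(a)+u^2\le(J(a)^2+u^2)^{1/2}$. The function $a\mapsto J(a)+(b-a)^2$ is affine. So the right-hand side of~\eqref{eq:bob} is at least $J(\EE f)+(b-\EE f)^2\ge J(\EE f)$.

For $q\ge2$, define $g(x)=\EE_vf(x,v)$ on $V^{q-1}$. The case $q=1$ gives
\[
 J(g(x))\le\EE_v\big(J(f(x,v))^2+M_qf(x,v)^2\big)^{1/2}.
\]
Moreover, $0\le M_ig(x)\le\EE_vM_if(x,v)$ for $i<q$. By convexity of the Euclidean norm, the right-hand side of~\eqref{eq:bob} for $g$ is at most that for $f$. Since $\EE g=\EE f$, the induction is complete.
\end{proof}

We apply the lemma first inside the links of $d$-tuples and then to the set of $d$-tuples itself. In both steps we use that $J(a)\le x$ implies $a\le2x$ or $a\ge1-2x$.

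\begin{lemma}\label{lem:cut}
There is $\gamma=\gamma(t)>0$ such that, given Setup~\ref{setup}, every $X\subseteq A$ with $20c\le\mu(X)\le3/4$ satisfies $e(X,A\setminus X)>2\gamma n^{t+1}$.
\end{lemma}

\begin{proof}
Define $\gamma$ by $\sqrt{2t\gamma}=c^2/(2t)$. Put $Y=A\setminus X$ and $q=t-d$, and suppose $e(X,Y)\le2\gamma n^{t+1}$. For each of the $tn^{t-1}$ lines $L$, mark the elements of the smaller of the sets $X\cap L$ and $Y\cap L$, breaking ties arbitrarily. By the Cauchy--Schwarz inequality, the number of marked tuples is at most
\[
 \sum_L\sqrt{|X\cap L||Y\cap L|}\le\sqrt{tn^{t-1}e(X,Y)}\le\frac{c^2}{2t}\,n^t.
\]
Let $X'$ and $Y'$ be the unmarked parts of $X$ and $Y$. No line meets both.

Call $a\in V^d$ \emph{good} if $\mu(X'_a\cup Y'_a)\ge1-3c/\sqrt q$, and \emph{bad} otherwise. If the entries of $a$ are distinct, then $\mu(A_a)\ge1-2c/\sqrt q$ by~\eqref{eq:deg}. So Markov's inequality shows that the bad tuples have measure at most $c\sqrt q/(2t)+o(1)\le c/\sqrt d$.

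For good $a$, the set $N(X'_a)$ avoids $X'_a\cup Y'_a$, and Lemma~\ref{lem:iso} gives $J(\mu(X'_a))\le3c$. Hence either $\mu(X'_a)\ge1-6c$, or else $\mu(X'_a)\le6c$ and $\mu(Y'_a)\ge1-9c$. Let $D$ be the set of good tuples of the first kind.

Suppose that $a\in D$ is adjacent to a good tuple $a'\notin D$. Then there is $x\in X'_a\cap Y'_{a'}$, and the tuples $(a,x)\in X'$ and $(a',x)\in Y'$ lie on a common line. This is impossible, so $N(D)$ consists of bad tuples. Lemma~\ref{lem:iso} now gives $J(\mu(D))\le c$.

If $\mu(D)\ge1-2c$, then $\mu(X)\ge1-8c>3/4$. If $\mu(D)\le2c$, then we add up the contributions of marked tuples, bad tuples, $D$, and the other good tuples, and obtain $\mu(X)\le c+c+2c+6c<20c$. Both cases contradict the assumption on $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Take $\gamma$ from Lemma~\ref{lem:cut} and put $\beta=\gamma/t^2$. For $W\subseteq A$, let $z(W)$ be the number of lines disjoint from $A\setminus W$. Among all $W\subseteq A$ with $\mu(W)\le3/4$, choose one maximising
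\[
 \Psi(W)=\gamma n|W|+\frac{\gamma n^2}{t}z(W)-e(W,A\setminus W)\,.
\]
Set $A^*=A\setminus W$. From $\Psi(W)\ge\Psi(\varnothing)\ge0$ and $z(W)\le tn^{t-1}$ we get $e(W,A^*)\le2\gamma n^{t+1}$. Hence $\mu(W)<20c$ by Lemma~\ref{lem:cut}, and $\mu(A^*)\ge1-22c$. This proves~\ref{it:size}.

Let $X\subseteq A^*$ satisfy $\mu(X)\le1/2$. Then $\mu(W\cup X)\le3/4$, so $\Psi(W\cup X)\le\Psi(W)$. Since $e(W\cup X,A^*\setminus X)\le e(W,A^*)+e(X,A^*\setminus X)$, it follows that
\[
 e(X,A^*\setminus X)\ge\gamma n|X|+\frac{\gamma n^2}{t}\big(z(W\cup X)-z(W)\big)\,.
\]
The last term is non-negative, which gives~\ref{it:exp}. If $X$ is the non-empty intersection of $A^*$ with a line, then this term is at least $\gamma n^2/t$, while the left-hand side is at most $tn|X|$. This gives~\ref{it:line}.
\end{proof}

\section{Connectable tuples}\label{sec:con}

To prove the Connecting Lemma, we consider the random walk on $A^*$ that resamples the coordinates in cyclic order. Its trajectories give tight walks, and we show that it mixes after a bounded number of rounds.

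We use the discrete Cheeger inequality in the following form (see~\cite{HLW}). Suppose a graph has maximum degree at most $\Delta$, and every set $X$ of at most half of its vertices sends at least $\varphi|X|$ edges to its complement. Then every real function $f$ on the vertices with sum zero satisfies $\sum_{xy}(f(x)-f(y))^2\ge\varphi^2\|f\|^2/(2\Delta)$. Here the sum is over the edges and $\|f\|^2=\sum_xf(x)^2$.

\begin{proof}[Proof of Proposition~\ref{prop:con}]
Let $P_i$ be the matrix that averages a function on $A^*$ over each set $L\cap A^*$, where $L$ is a line in direction $i$. It is a stochastic matrix and an orthogonal projection. By Proposition~\ref{prop:core}\,\ref{it:line} its entries are at most $1/(\beta n)$.

The product $P=P_1\cdots P_t$ is doubly stochastic. A transition from $x$ to $y$ has to pass through the tuples
\begin{equation}\label{eq:hyb}
 (y_1,\dots,y_i,x_{i+1},\dots,x_t)\,,\qquad 0\le i\le t\,.
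\end{equation}
Hence $P(x,y)\le(\beta n)^{-t}$, and $P(x,y)>0$ only if all tuples~\eqref{eq:hyb} belong to $A^*$.

Let $f$ have sum zero. Put $f_0=f$ and $f_j=P_{t+1-j}f_{j-1}$ for $1\le j\le t$, so that $f_t=Pf$. By Pythagoras' theorem,
\[
 S:=\|f\|^2-\|Pf\|^2=\sum_{j=1}^t\|f_{j-1}-f_j\|^2.
\]
Since $f_j$ lies in the range of $P_{t+1-j}$, we have $\|f-P_{t+1-j}f\|^2\le\|f-f_j\|^2\le tS$. For a line $L$ in direction $i$, the sum of $(f(x)-f(y))^2$ over all unordered pairs in $L\cap A^*$ equals $|L\cap A^*|\sum_{x\in L\cap A^*}(f(x)-P_if(x))^2$. Cheeger's inequality and Proposition~\ref{prop:core}\,\ref{it:exp} therefore yield
\[
 \frac{(\gamma n)^2}{2tn}\|f\|^2\le n\sum_{i=1}^t\|f-P_if\|^2\le nt^2S\,.
\]
Thus $\|Pf\|\le\lambda\|f\|$, where $\lambda=(1-\gamma^2/(2t^3))^{1/2}<1$.

Choose $s\ge2$ with $\lambda^{s-2}\le\beta^t/2$. Given $x,y\in A^*$, the function $f=P(\cdot,y)-1/|A^*|$ has sum zero. Both $\|f\|^2$ and $\|P(x,\cdot)\|^2$ are at most $(\beta n)^{-t}$. Consequently
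\[
 \Big|P^s(x,y)-\frac1{|A^*|}\Big|=\big|\langle P(x,\cdot),P^{s-2}f\rangle\big|\le\frac{\lambda^{s-2}}{(\beta n)^t}\le\frac1{2n^t}\,,
\]
and so $P^s(x,y)\ge1/(2n^t)$. It follows that there are at least $\beta^{ts}n^{t(s-1)}/2$ sequences $x=x^0,x^1,\dots,x^s=y$ in which every transition has positive probability.

Now let $a,b\in B$ have no common vertex. Fix $x\in A^*$ ending with $a$. There are at least $\beta n$ choices of $y\in A^*$ ending with $b$. For each $y$ and each sequence as above, concatenate $x^0,\dots,x^s$ and delete the first entry. By~\eqref{eq:hyb}, any $t$ consecutive entries of the result form an edge. It starts with $a$, ends with $b$, and has $h=t(s-1)+1$ other entries. We obtain at least $\beta^{ts+1}n^h/2$ different sequences, and only $O(n^{h-1})$ of them repeat a vertex. So $\theta=\beta^{ts+1}/4$ is as required.
\end{proof}

\section{Absorbing path}\label{sec:abs}

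An \emph{$M$-box} in a set $D\subseteq V^q$ is a sequence $(x^1,\dots,x^M)$ of $q$-tuples with $qM$ distinct entries such that $(x^{j_1}_1,\dots,x^{j_q}_q)\in D$ for all $j_1,\dots,j_q\in[M]$. We use the counting version of a theorem of Erd\H os~\cite{Erdos}, which follows from $q$ applications of Jensen's inequality.

\begin{theorem}[Erd\H os]\label{thm:box}
For all $q$, $M$, and $\rho>0$ there is $\xi>0$ such that, for sufficiently large $n$, every $D\subseteq V^q$ with $\mu(D)\ge\rho$ contains at least $\xi n^{qM}$ $M$-boxes. \qed
\end{theorem}

Our absorbers are built on the exchange idea of~\cite{RRRSS}: a new vertex takes the place of another one, which is then inserted elsewhere. As in~\cite{PRRS}, we insert $t$ vertices at once into a complete $t$-partite hypergraph.

\begin{dfn}
Let $v_1,\dots,v_t$ be distinct vertices. An \emph{absorber} for $(v_1,\dots,v_t)$ consists of a $3$-box $(x,z,y)$ in $A^*$ and, for each $i\in[t]$, a $2$-box $(a^i,b^i)$ in $B\cap A_{v_i}\cap A_{z_i}$. All its $w=3t+2t(t-1)$ vertices are required to be distinct and different from $v_1,\dots,v_t$.
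\end{dfn}

The vertices of an absorber are partitioned by the $t+1$ connectable paths
\begin{equation}\label{eq:before}
 x_2\dots x_t\,y_1\dots y_t\qquad\text{and}\qquad a^iz_ib^i\quad(i\in[t])\,.
\end{equation}
To absorb $v_1,\dots,v_t$, we replace them by the tight paths
\[
 x_2\dots x_t\,z_1\dots z_t\,y_1\dots y_t\qquad\text{and}\qquad a^iv_ib^i\quad(i\in[t])\,,
\]
which have the same ends.

\begin{proof}[Proof of Proposition~\ref{prop:abs}]
We have $\mu(A^*)\ge0.99$, and $\mu(B\cap A_v\cap A_z)\ge0.98$ for all vertices $v$ and $z$. By Theorem~\ref{thm:box} there is $\xi=\xi(t)>0$ such that every tuple of $t$ distinct vertices has at least $\xi n^w$ absorbers, viewed as elements of $V^w$. Choose $\sigma>0$ with
\[
 \sigma\le\frac{\xi}{16w^2}\qquad\text{and}\qquad 2\sigma\big(w+(t+1)h\big)<\min\Big\{\alpha,\frac\theta h\Big\}\,,
\]
and put $\eta=\xi\sigma/4$.

Select each element of $V^w$ independently with probability $\sigma n^{1-w}$. The expected number of pairs of selected tuples sharing a vertex is at most $w^2\sigma^2n$. By the inequalities of Markov and Chernoff, some outcome has at most $2\sigma n$ tuples, at most $2w^2\sigma^2n$ such pairs, and at least $\xi\sigma n/2$ absorbers for every tuple of $t$ distinct vertices. Discard both members of each such pair, as well as all tuples that are not absorbers. The remaining absorbers are disjoint, and every tuple of $t$ distinct vertices retains at least $\eta n$ of its absorbers.

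Join the paths~\eqref{eq:before} of all remaining absorbers, one after another, into a path $P_A$. At any time at most $2\sigma(w+(t+1)h)n<\theta n/h$ vertices are occupied. They block fewer than $\theta n^h$ of the paths in Proposition~\ref{prop:con}, so every connection can be made. The path $P_A$ is connectable and has at most $\alpha n$ vertices.

Given $X$ as in the proposition, split it into $t$-tuples and assign to each a different one of its absorbers. Absorbing all these tuples gives the required path.
\end{proof}

\section{Path cover}\label{sec:cover}

We use the weak regularity lemma for hypergraphs (see~\cite{Chung}). Disjoint sets $W_1,\dots,W_t$ form an \emph{$\eps$-regular} family in a $t$-graph if passing to any subsets $W_i'\subseteq W_i$ with $|W_i'|\ge\eps|W_i|$ changes the density of crossing edges by at most $\eps$. The lemma states that the vertex set of every sufficiently large $t$-graph can be split into an exceptional set, containing at most an $\eps$-proportion of the vertices, and $p$ clusters of equal size, where $1/\eps\le p\le p_0(t,\eps)$, such that all but at most $\eps p^t$ families of $t$ clusters are $\eps$-regular.

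\begin{proof}[Proof of Proposition~\ref{prop:cover}]
For~\ref{it:res}, let $D$ be the set of all $x\in A$ that avoid $U$ and satisfy $(x_1,\dots,x_{t-1})\in B$ and $(x_{i+2},\dots,x_{i+t})\in B$, with indices taken modulo $t$. Then $\mu(D)\ge1-2c-0.03$, so $D$ contains a $3$-box $(x^1,x^2,x^3)$. The first $2t+i$ entries of the concatenation $x^1x^2x^3$ form a connectable path.

For~\ref{it:cov}, let $D'=\{x\in A\colon(x_2,\dots,x_t)\in B\}$. Concatenating the tuples of an $M$-box in $D'$ and deleting the first entry gives a connectable path on $tM-1$ vertices. So it suffices to cover all but $\zeta n$ vertices of $V\setminus U$ by disjoint $M$-boxes in $D'$ that avoid $U$.

Let $G'$ be the $t$-graph on $V\setminus U$ whose edges are the sets with an ordering in $D'$. For every $v\notin U$, at least $0.97n^{t-1}$ tuples in $A_v\cap B$ avoid $U$. Hence $\delta_1(G')\ge0.97n^{t-1}/(t-1)!$. Apply the regularity lemma to $G'$ with $\eps$ sufficiently small in terms of $\zeta$ and $t$, and let $N$ be the size of the clusters. Define a reduced $t$-graph on the clusters whose edges are the $\eps$-regular families of density at least $0.01$.

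Among the edges meeting a given cluster, only $O_t(\eps)Nn^{t-1}$ meet the exceptional set or meet some cluster twice. Thus the densities of the families containing that cluster sum to at least $0.96\binom{p-1}{t-1}$. Delete the at most $t\sqrt\eps\,p$ clusters lying in more than $\sqrt\eps\,p^{t-1}$ irregular families. Delete fewer than $t$ further clusters, so that the number left is divisible by $t$. The remaining reduced $t$-graph has minimum vertex degree at least $(0.95-O_t(\sqrt\eps))\binom{p-1}{t-1}$. By Theorem~\ref{thm:FJ} it has a perfect matching.

Consider the clusters of one matching edge, and suppose each of them still has at least $\eps N$ uncovered vertices. By regularity these vertices span at least $0.005(\eps N)^t$ crossing edges of $G'$. At least a $(1/t!)$-proportion of those edges have orderings in $D'$ that visit the clusters in one and the same order. Theorem~\ref{thm:box} then provides a new $M$-box in $D'$ with $M$ vertices in each cluster. We repeat this until fewer than $\eps N$ vertices of each cluster are uncovered. Doing so for all matching edges leaves $O_t(\sqrt\eps)n\le\zeta n$ vertices uncovered.
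\end{proof}

\section{Removing a level}\label{sec:level}

It remains to prove Proposition~\ref{prop:level}. We rely on the following theorem of Pikhurko~\cite{Pik}.

\begin{theorem}[Pikhurko]\label{thm:pik}
For every $R\ge1$ there is $K_R$ such that the following holds for all $j>R$. Every sufficiently large set $X$ carries a family $\cT$ of at most $K_R\binom{|X|}{j-R}\big/\binom jR$ subsets of size $j-R$ such that every $j$-subset of $X$ contains a member of $\cT$. \qed
\end{theorem}

The theorem does not control the degrees of $\cT$. To even them out, we use an independent random copy of $\cT$ for each possible choice of the vertices in $Y$.

\begin{proof}[Proof of Proposition~\ref{prop:level}]
Put $R=m-1$. Since $k>m\ge2$, we have $j>R$ and $j\ge k/2$. Take $\cT$ on $X$ from Theorem~\ref{thm:pik}. As $\binom jR\ge(j/R)^R$, its density is at most
\[
 \tau=K_R(2R)^Rk^{1-m}.
\]
For every $(t-j)$-set $Q\subseteq Y$, choose a uniformly random permutation $\pi_Q$ of $X$, independently for different sets $Q$. Define
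\[
 F=\big\{\pi_Q(T)\cup Q\colon T\in\cT,\ Q\subseteq Y,\ |Q|=t-j\big\}\,.
\]
Its members have size $(j-R)+(t-j)=k$, and property~(i) holds for every outcome.

Fix a $d$-set $D$. If $|D\cap X|>j-R$ or $|D\cap Y|>t-j$, then no member of $F$ contains~$D$. If $|D\cap Y|=t-j$, then every member containing $D$ has its other $k-d$ vertices in~$X$. So there are at most $\binom{|X|}{k-d}=(2^{d-k}+o(1))\binom{n-d}{k-d}$ of them.

In the remaining case, let $a$ be the number of $(j-R)$-subsets of $X$ containing $D\cap X$. Let $b$ be the number of $(t-j)$-subsets of $Y$ containing $D\cap Y$. Then $a\ge1$ and $b\ge|Y|-t$. The number of members of $F$ containing $D$ is a sum of $b$ independent random variables, one for each $Q$. Each takes values in $[0,a]$ and has expectation at most $\tau a$. By Hoeffding's inequality, the sum exceeds $2\tau ab$ with probability at most $\exp(-2\tau^2b)=o(n^{-d})$. So some outcome avoids this event for all such $D$ simultaneously.

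Finally, $ab$ is the number of $k$-sets that contain $D$ and have exactly $t-j$ vertices in~$Y$. Hence
\[
 ab=\Big(\PP\big(\mathrm{Bin}(k-d,\tfrac12)=t-j-|D\cap Y|\big)+o(1)\Big)\binom{n-d}{k-d}\,,
\]
and~(ii) holds with $K=2K_R(2R)^R$.
\end{proof}

\end{document}
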